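# Preferred Answer Sets and the Shape of the Rule Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Nieuwenborgh and Vermeir proved that brave and cautious reasoning with the preferred answer sets of an ordered logic program are $\Sigma_2^P$- and $\Pi_2^P$-complete when the rules may be ordered arbitrarily. We determine the complexity of both problems for every class of orders that is closed under suborders. Four explicit families of orders are hard for the second level, and in one of them only a single pair of rules is comparable. For every class that includes none of these families, brave reasoning is $\Delta_2^P$-complete, complete for an explicitly determined odd level of the Boolean hierarchy, or polynomial. We give corresponding classifications for proper answer sets and for programs with negation as failure. As applications, we simulate arbitrary disjunctive programs with one preference, characterize the search problems that ordered programs express, and separate ordered from disjunctive programs in the infinite case.

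**Keywords:** answer set programming, preference, computational complexity, partial orders

## 1 Introduction

An ordered logic program is a set of rules, possibly inconsistent, with a partial order that says which rules matter more. In the semantics of Van Nieuwenborgh and Vermeir [VV], each way of resolving the conflicts gives an *extended answer set*. One extended answer set beats another if, for every rule that it gives up, it gains a stronger one. The unbeaten ones are *preferred*.

The main complexity theorem of [VV] says that deciding whether a literal lies in some preferred answer set is $\Sigma_2^P$-complete, and deciding whether it lies in all of them is $\Pi_2^P$-complete. Without an order, both problems are on the first level of the polynomial hierarchy. We ask which orders cause the increase.

**Example 1.** Consider the rules
$$r_1:\ \mathit{alarm}\gets\qquad r_2:\ \neg \mathit{alarm}\gets\qquad r_3:\ \mathit{open}\gets\qquad r_4:\ \neg\mathit{open}\gets\mathit{alarm}.$$
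The extended answer sets are $\{\mathit{alarm},\mathit{open}\}$, $\{\mathit{alarm},\neg\mathit{open}\}$ and $M=\{\neg\mathit{alarm},\mathit{open}\}$.

If $r_1$ is stronger than all other rules, then $M$ is beaten because $r_1$ can be satisfied. This reason applies equally to every candidate that violates $r_1$.

If we say only that $r_1$ is stronger than $r_2$, then $M$ is preferred, because $r_1$ cannot be satisfied together with $r_3$ and $r_4$. Now the question to be answered depends on the candidate.

For orders of the first kind, brave reasoning turns out to be complete for the third level of the Boolean hierarchy. For orders of the second kind, which have just one comparable pair, it is already $\Sigma_2^P$-complete.

Both facts are instances of our main result, Theorem 1, which gives the exact complexity for every class of finite orders closed under suborders. Its proof rests on a structure theorem: an order that avoids four simple patterns is, apart from boundedly many elements, a chain followed by an antichain.

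We also strengthen the simulation results of [VV]. Their translation of disjunction is exact for positive programs, but admits unwanted answer sets in the presence of negation as failure. We give a linear translation for all disjunctive programs in which one atom marks exactly the intended answer sets. We show that unmarked answer sets cannot be avoided unless the polynomial hierarchy collapses.

Section 2 recalls the semantics and explains how programs evaluate circuits. Section 3 proves the classification and gives its two variants. Section 4 discusses earlier work, Section 5 treats disjunctive programs and expressive power, and Section 6 concludes. The main theorem is proved in the text, and four other proofs are in the appendix.

## 2 Extended and Preferred Answer Sets

### 2.1 Preliminaries and Notation

The definitions are those of [VV], whose results we cite by their numbers in the arXiv version. Programs are ground and, except in Theorem 12, finite.

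**Programs.** A *literal* is an atom $a$ or its classical negation $\neg a$, with $\neg\neg a=a$. An *interpretation* is a consistent set of literals. It is *total* if it contains $a$ or $\neg a$ for every atom of the program.

A *simple program* $R$ is a set of rules $l\gets\beta$ and constraints $\gets\beta$, where $l$ is a literal and $\beta$ is a finite set of literals. An interpretation $M$ *violates* $l\gets\beta$ if $\beta\subseteq M$ and $l\notin M$. It violates $\gets\beta$ if $\beta\subseteq M$. It *satisfies* the remaining members of $R$, which form its *reduct* $R_M$.

**Answer sets.** $M$ is *founded* if it is the least set of literals closed under $R_M$. A rule with head $l$ is *defeated* if $R$ has a rule $\neg l\gets\beta'$ with $\beta'\cup\{\neg l\}\subseteq M$. A founded interpretation is an *extended answer set* if every member of $R$ that it violates is defeated. This can be checked in polynomial time.

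**Lemma 1.** *An interpretation $M$ is an extended answer set of $R$ iff*

1. *$M$ can be listed so that each member is the head of a rule whose body consists of earlier members;*
2. *for every rule $l\gets\beta$ with $\beta\subseteq M$, either $l\in M$ or $\neg l\in M$; and*
3. *$M$ violates no constraint.*

*If $M$ and $M'$ are extended answer sets and $R_M\subseteq R_{M'}$, then $M=M'$.*

*Proof.* Since $M$ is closed under $R_M$, condition 1 is equivalent to foundedness. For founded $M$, a rule with head $l$ is defeated iff $\neg l\in M$. This gives the first statement. By [VV, Theorem 3], the reduct of an extended answer set is maximal under inclusion among the reducts of founded interpretations. A founded interpretation is determined by its reduct, so the second statement follows. ∎

**Preference.** An *ordered program* is a simple program $R$ with a strict partial order $<$ on $R$. Here $r<r'$ means that $r$ is *stronger* than $r'$.

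For subsets $X,Y$ of a finite poset, write $X\sqsubseteq Y$ if every $r'\in Y\setminus X$ is *countered* by some $r\in X\setminus Y$ with $r<r'$. This is a partial order [VV, Theorem 7], with strict part $\sqsubset$. The definition gives two facts at once.

- **(O1)** If $Z$ is downward closed and $X\sqsubseteq Y$, then $X\cap Z\sqsubseteq Y\cap Z$.
- **(O2)** If $X\sqsubset Y$, then along any linear extension the first element on which $X$ and $Y$ differ belongs to $X$. We say that $X$ is *lexicographically better*.

For extended answer sets, $M\sqsubseteq M'$ means $R_M\sqsubseteq R_{M'}$. The minimal ones are the *preferred answer sets*. An extended answer set is *proper* if it satisfies all minimal rules.

**Complexity.** Given an ordered program and a literal $l$, *brave reasoning* asks whether some preferred answer set contains $l$. *Cautious reasoning* asks whether all do.

Call an extended answer set a *target* if it contains $l$ in the brave case, and if it omits $l$ in the cautious case. Brave reasoning and the complement of cautious reasoning then both ask whether some target is preferred, and we treat them together.

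Completeness refers to polynomial many-one reductions, and $\Delta_2^P=\mathrm P^{\mathrm{NP}}$. A language belongs to the level $\mathrm{BH}_k$ of the Boolean hierarchy [C+] if there are NP sets $L_1\supseteq\dots\supseteq L_k$ such that it consists of the strings lying in an odd number of the $L_j$. In particular, $\mathrm{BH}_1=\mathrm{NP}$.

### 2.2 Simple Programs and Circuits

Let $\Gamma$ be a Boolean circuit of fan-in at most two whose inputs are atoms. For an input $z$, put $z^1=z$ and $z^0=\neg z$. For each gate $g$ take fresh atoms $g^0$ and $g^1$. If $g$ applies the function $\gamma$ to $h$ and $k$, its *evaluation rules* are
$$g^{\gamma(b,c)}\gets h^b,\,k^c\qquad(b,c\in\{0,1\}).$$
Gates of smaller fan-in are treated likewise. The *test* of a gate $g$ is the rule
$$\tau(g):\quad \neg g^0\gets g^0 .$$
Rules of this form serve as defeasible constraints in [VV].

**Lemma 2.** *Let $G$ be a simple program whose extended answer sets are total, and let the inputs of $\Gamma$ be atoms of $G$. Add to $G$ the evaluation rules and any set of tests. The extended answer sets of the result are exactly the sets obtained from those of $G$ by adding $g^b$ for each gate $g$, where $b$ is the value of $g$. They satisfy all evaluation rules, and they satisfy $\tau(g)$ iff $g$ has value $1$.*

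*Proof.* A negated gate atom can be derived only from the atom itself, so no founded interpretation contains one. By Lemma 1, every extended answer set therefore satisfies the evaluation rules. Its restriction to the atoms of $G$ is an extended answer set of $G$, because the new rules have fresh heads. Induction over $\Gamma$, using conditions 1 and 2, shows that it contains exactly the stated gate atoms.

Conversely, each set described satisfies conditions 1–3. Finally, $\tau(g)$ is violated iff $g^0$ is present. ∎

To *guess* an atom $z$ is to include the facts $z\gets$ and $\neg z\gets$. A program consisting of guesses has exactly the total interpretations as its extended answer sets.

Each of our reductions designates a gate $f$, and the targets are the extended answer sets with $f=1$. These are the sets containing $f^1$, and also the sets omitting $f^0$. Hence one reduction serves for both reasoning problems.

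A *dummy rule* $d\gets d$, with $d$ fresh, derives nothing and is always satisfied. By adding dummy rules we can place an ordered program on any poset that contains its order, without changing the preferred answer sets.

## 3 Classes of Orders and Their Complexity

### 3.1 Definitions and Basic Results

Subposets are always induced. Let $A_n$ be the antichain and $C_n$ the chain with $n$ elements. We write $V+W$ for disjoint union. We write $V\oplus W$ for the ordinal sum, in which all of $V$ lies below, and so is stronger than, all of $W$.

**Definition 1.** The *critical posets of index $n\ge1$* are
$$A_n+C_2,\qquad A_n\oplus C_1,\qquad C_n+C_n,\qquad D_n=\underbrace{A_2\oplus\dots\oplus A_2}_{n}.$$
Letting $n$ vary gives four *critical families*. A class of finite posets is *hereditary* if it is closed under isomorphism and subposets.

Each critical poset is contained in the next one of its family. So a hereditary class that includes no whole critical family omits all four critical posets of some index.

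**Definition 2.** For a finite poset $W$, let

- $N$ be the set of non-maximal elements;
- $B$ be the set of maximal elements that lie above all of $N$;
- $E$ be the set of remaining maximal elements.

The *core* of $W$ is $Q=N\cup E$, and its subsets are called *patterns*. For patterns, put
$$X\prec Y\quad\text{iff}\quad X\sqsubseteq Y\ \text{ and }\ X\cap N\ne Y\cap N.$$
Let $s(W)$ be the largest $s\geq 0$ for which there are patterns $X_1,Y_1,\dots,X_s,Y_s$ with
$$X_i\prec Y_i\ \text{ for all } i,\qquad X_i\not\prec Y_j\ \text{ for all } i<j.\tag{1}$$

The $Y_i$ in (1) are distinct, so $s(W)\le 2^{|Q|}$. Both $N$ and $Q$ are downward closed. By (O1) and the antisymmetry of $\sqsubseteq$,
$$X\sqsubseteq Y\prec Z\quad\text{implies}\quad X\prec Z.\tag{2}$$
In particular, $\prec$ is a strict partial order.

*Reasoning over* a class $\mathcal K$ means reasoning with programs whose order is promised to lie in $\mathcal K$. We count posets up to isomorphism.

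**Theorem 1.** *Let $\mathcal K$ be a hereditary class of finite posets.*

1. *If $\mathcal K$ includes a critical family, then brave reasoning over $\mathcal K$ is $\Sigma_2^P$-complete and cautious reasoning is $\Pi_2^P$-complete.*
2. *If $\mathcal K$ includes no critical family and has unbounded height, then both problems are $\Delta_2^P$-complete.*
3. *Suppose that $\mathcal K$ includes no critical family, has bounded height, and is infinite. Then $s(W)$ is bounded on $\mathcal K$. Let $s$ be the largest value that it takes on infinitely many members. Brave reasoning is $\mathrm{BH}_{2s+1}$-complete and cautious reasoning is $\mathrm{coBH}_{2s+1}$-complete.*
4. *If $\mathcal K$ is finite, then both problems are in $\mathrm P$.*

*All lower bounds hold for programs without constraints and with at most two literals in each body.*

The completeness results of [VV, Theorems 14–17] are the case in which $\mathcal K$ is the class of all finite posets.

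**Example 2.** Fix $k\ge0$, and let $\mathcal K$ consist of the subposets of the orders $C_k\oplus A_n$. For $n\ge 1$ the core is $C_k$, and $\prec$ orders its $2^k$ patterns linearly. Taking consecutive patterns from worst to best gives $s=2^k-1$. Brave reasoning is therefore $\mathrm{BH}_{2^{k+1}-1}$-complete. The case $k=0$ is the empty order, and $k=1$ is the first order of Example 1.

The next lemma explains the role of the core. The *pattern of* an extended answer set $M$ is $\pi(M)=R_M\cap Q$.

**Lemma 3.** *For extended answer sets, $M\sqsubset M'$ iff $\pi(M)\prec\pi(M')$.*

*Proof.* Let $M\sqsubset M'$. Then $\pi(M)\sqsubseteq\pi(M')$ by (O1). By Lemma 1, some rule lies in $R_{M'}\setminus R_M$. A rule countering it is non-maximal, so the two patterns differ on $N$.

Conversely, let $\pi(M)\prec\pi(M')$. Then $R_M\cap N\sqsubset R_{M'}\cap N$, so some $r\in N$ lies in $R_M\setminus R_{M'}$. This rule counters every member of $R_{M'}\setminus R_M$ that lies in $B$. The members in $Q$ are countered because $\pi(M)\sqsubseteq\pi(M')$. ∎

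### 3.2 Hard Orders

Let $\Phi(x,y)$ be a circuit. Deciding $\exists x\forall y\,\Phi(x,y)$ is $\Sigma_2^P$-complete.

The reduction in [VV] allows a competing answer set to change $y$ by making all facts about $y$ weaker than a test. With a single preference this is impossible. Instead we make the candidate violate all those facts, so that a competitor loses nothing by choosing $y$. This adapts the saturation idea of Eiter and Gottlob [EG1].

**Definition 3.** The program $S(\Phi)$ guesses the atoms $x_i$ and an atom $\mathit{sat}$. For each $y_j$ it has the rules
$$\begin{array}{lll}
p_j\gets &\qquad \neg p_j\gets q_j&\qquad \neg p_j\gets\mathit{sat}\\
q_j\gets &\qquad \neg q_j\gets p_j&\qquad \neg q_j\gets\mathit{sat}.
\end{array}$$
It also has the evaluation rules of a circuit with gates
$$t=\mathit{sat}\vee\neg\Phi(x,p),\qquad f=\mathit{sat}\wedge\bigwedge_j(\neg p_j\wedge\neg q_j),$$
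and the test $\tau(t)$.

**Theorem 2.** *Order $S(\Phi)$ in any way such that $\mathit{sat}\gets$ is the only non-minimal rule and $(\neg\mathit{sat}\gets)<(\mathit{sat}\gets)$. Restriction to the atoms $x_i$ is a bijection from the preferred answer sets with $f=1$ to the assignments $x$ with $\forall y\,\Phi(x,y)$.*

*Proof.* Every input of the circuit is the head of a fact. By condition 2 of Lemma 1, extended answer sets are total on these atoms, so Lemma 2 applies.

For each $x$ there is exactly one extended answer set $M_x$ with $f=1$ that extends $x$. It contains $\mathit{sat}$ and all $\neg p_j,\neg q_j$. It violates precisely the facts opposite to $x$, the fact $\neg\mathit{sat}\gets$, and all facts $p_j\gets$ and $q_j\gets$.

Suppose that $\Phi(x,y)=0$. There is an extended answer set $T$ that extends $x$, contains $\neg\mathit{sat}$, and gives $p_j$ the value $y_j$ and $q_j$ the opposite value. It satisfies $\tau(t)$ and all rules with head $\neg p_j$ or $\neg q_j$. The only rule satisfied by $M_x$ and violated by $T$ is therefore $\mathit{sat}\gets$, which is countered by $\neg\mathit{sat}\gets$. Hence $T\sqsubset M_x$.

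Conversely, suppose that $T\sqsubset M_x$. Minimal rules cannot be countered, so $T$ satisfies every rule that $M_x$ satisfies, except possibly $\mathit{sat}\gets$. By Lemma 1 it must violate that rule. Thus $T$ extends $x$, contains $\neg\mathit{sat}$, and has $t=1$. Its values of $p$ give $\Phi(x,p)=0$. ∎

**Theorem 3.** *For each critical family, the question $\exists x\forall y\,\Phi$ reduces in polynomial time to whether some target is preferred in a program ordered by a member of that family of index $O(|\Phi|)$.*

*Proof.* Theorem 2 covers $A_n+C_2$ and $A_n\oplus C_1$.

In both $C_n+C_n$ and $D_n$ we can name the elements $a_1,b_1,\dots,a_n,b_n$ so that $a_1<\dots<a_n$ and an element lies only below elements of larger index. Let $x=(x_1,\dots,x_m)$. Guess $x$ and $y$, and evaluate $f=\Phi$ and $\neg\Phi$. Place the rules as follows:

- $x_i\gets$ at $a_i$ and $\neg x_i\gets$ at $b_i$, for $i\le m$;
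- $\tau(\neg\Phi)$ at $a_{m+1}$;
- the other rules at $a_{m+2},\dots,a_n$;
- dummy rules at the remaining $b_i$.

Suppose that two extended answer sets differ on $x$, first at $x_i$. Each satisfies a rule of index $i$ that the other violates, and they agree on all rules of smaller index. So they are incomparable.

Among the sets with the same $x$, one with $\Phi=0$ beats every one with $\Phi=1$, because the test counters all facts about $y$. Hence every $x$ extends to a preferred answer set, and such a set has $\Phi=1$ iff $\forall y\,\Phi(x,y)$. ∎

**Lemma 4.** *Reasoning over chains is $\Delta_2^P$-hard.*

*Proof.* By [Kr], it is $\Delta_2^P$-complete to decide whether the lexicographically greatest satisfying assignment of a formula $\varphi(z_1,\dots,z_m)$ exists and has $z_m=1$. Guess $z$ and evaluate $\varphi$ and $f=\varphi\wedge z_m$. Use a linear order that starts with
$$\tau(\varphi)<(z_1\gets)<\dots<(z_m\gets).$$
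If $\varphi$ is unsatisfiable, there is no target. Otherwise the unique preferred answer set encodes the greatest satisfying assignment. ∎

### 3.3 Computing with the Remaining Orders

We first describe the posets that avoid the critical ones.

**Lemma 5.** *Let $W$ have width at most $w$, where $w\ge1$, and contain neither $C_n+C_n$ nor $D_n$. Then a longest chain of $W$ misses fewer than $2wn^2$ elements.*

*Proof.* The *level* of an element is the size of a longest chain ending in it. Elements of equal level are incomparable, and a longest chain $C$ meets each level once.

Suppose that $|W\setminus C|\ge 2wn^2$. As its width is at most $w$, the poset $W\setminus C$ contains a chain $b_1<\dots<b_{2n^2}$. Let $a_i\in C$ have the same level in $W$ as $b_i$. Then the $a_i$ increase, and $a_i$ is incomparable with $b_i$. For $k\le l$, the levels exclude both $b_l<a_k$ and $a_l<b_k$.

Suppose that $a_i\not<b_{i+2n}$ for some $i\le 2n^2-2n$. Consider the chains
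$$a_i,\dots,a_{i+n-1}\qquad\text{and}\qquad b_{i+n+1},\dots,b_{i+2n}.$$
A relation $a_k<b_l$ between them would give $a_i<b_{i+2n}$, and $b_l<a_k$ is excluded. So they form $C_n+C_n$, a contradiction.

Hence $a_i<b_{i+2n}$ for all such $i$, and symmetrically $b_i<a_{i+2n}$. The pairs $\{a_i,b_i\}$ with $i=1+2nk$ and $0\le k<n$ then form $D_n$, again a contradiction. ∎

**Theorem 4.** *If $W$ contains no critical poset of index $n$, then its core is the union of a chain and at most $6n^3$ other elements.*

*Proof.* We first show that $N$ has width less than $2n$. Otherwise take an antichain $A\subseteq N$ of size $2n$, an element $a\in A$, and $b>a$. The element $b$ lies below no member of $A$. It lies above fewer than $n$ members, since $A_n\oplus C_1$ is excluded. Thus at least $n$ members of $A$ are incomparable with both $a$ and $b$. This gives $A_n+C_2$, a contradiction.

By Lemma 5, $N$ is therefore a chain together with fewer than $4n^3$ other elements.

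Next let $a\in N$, and choose a maximal $b>a$. The maximal elements of $W$ that are not above $a$ form an antichain whose members are incomparable with $a$ and $b$. So there are fewer than $n$ of them. Each member of $E$ fails to be above some maximal element of the subposet $N$, and there are fewer than $2n$ such elements. Hence $|E|<2n^2$. ∎

**Theorem 5.** *For programs whose order contains no critical poset of index $n$, both reasoning problems can be solved with an NP oracle in time $2^{O(n^3)}$ times a fixed polynomial in the input size.*

*Proof.* Compute the core $Q$ and a longest chain $C$ in it. By Theorem 4, $|Q\setminus C|\le6n^3$.

For each $T\subseteq Q\setminus C$, ask the oracle whether some extended answer set has a pattern $X$ with $X\setminus C=T$. If so, use $|C|$ further queries to find the pattern $X_T$ of this kind that is lexicographically best along $C$. Then $X_T\sqsubseteq X$ for every such $X$, because the first difference on $C$ counters all later ones.

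By Lemma 3 and (2), an extended answer set $M$ is preferred iff no $X_T$ satisfies $X_T\prec\pi(M)$. One last query, which includes the list of the $X_T$, decides whether some target has this property. ∎

Theorems 3 and 5 need no assumption on a class of orders. If $n$ is the largest index of a critical subposet of an individual order, then that order can carry any $\exists\forall$ circuit of size at most a constant fraction of $n$. Reasoning over it takes time $2^{O(n^3)}$ times a polynomial, given an NP oracle.

It remains to treat bounded height. The upper bound uses the mind-change technique for the Boolean hierarchy; see [Be].

**Theorem 6.** *Case 3 of Theorem 1 holds.*

*Proof.* By Theorem 4 and the bound on the height, the cores in $\mathcal K$ have bounded size. Hence $s(W)$ is bounded and $s$ is defined.

*Membership.* Only finitely many $W\in\mathcal K$ have $s(W)>s$. Programs with these orders have boundedly many rules and can be decided by trying all reducts. We put their positive instances into $L_1$ only, and their negative instances into no $L_j$. Now let $s(W)\le s$.

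Let $U$ be the set of patterns of extended answer sets, and $V$ the set of patterns of targets. Call a pair $(U',V')$ of sets of patterns *positive* if some $Y\in V'$ has no $X\in U'$ with $X\prec Y$. By Lemma 3, some target is preferred iff $(U,V)$ is positive.

Put the instance into $L_j$ if there is a sequence
$$(\emptyset,\emptyset)=(U_0,V_0)\subseteq\dots\subseteq(U_j,V_j)\subseteq(U,V),$$
ordered componentwise, in which $(U_i,V_i)$ is positive exactly for odd $i$. These languages are nested. They are in NP, since we can guess the sequence and a witness for each member of $U_j$ and $V_j$.

A longest sequence ends in a pair that is positive iff $(U,V)$ is, since otherwise we could append $(U,V)$. It therefore suffices to show that always $j\le2s+1$.

Let $j\ge2k$. For $1\le i\le k$, choose $Y_i\in V_{2i-1}$ witnessing that $(U_{2i-1},V_{2i-1})$ is positive. The next pair is not positive, so some $X_i\in U_{2i}$ has $X_i\prec Y_i$. For $i<i'\le k$ we have $X_i\in U_{2i'-1}$, and hence $X_i\not\prec Y_{i'}$. This is (1), so $k\le s$.

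*Hardness.* A poset is determined by its core $Q$, the subset $N$, and $|B|$. Only finitely many pairs $(Q,N)$ occur in $\mathcal K$. One with value $s$ therefore occurs with arbitrarily large $B$, and by heredity with $B$ of every positive size.

Fix this pair and patterns satisfying (1). Put $Y_{s+1}=Q$. No pattern $X$ has $X\prec Q$, and no pattern $Y$ has $\emptyset\prec Y$. By (1) and transitivity,
$$X_i\not\prec Y_k\quad\text{and}\quad Y_i\not\prec Y_k\qquad(i<k\le s+1).\tag{3}$$

Let $L_1\supseteq\dots\supseteq L_{2s+1}$ be NP sets and let $u$ be a string. Build a circuit whose input encodes an index $j$ and a proposed certificate for $u\in L_j$. It outputs a bit $f$ and a pattern, the latter through distinct gates $g_r$ for $r\in Q$:

| Input | Pattern | $f$ |
|---|---|---|
| valid certificate, $j=2i-1$ | $Y_i$ | $1$ |
| valid certificate, $j=2i$ | $X_i$ | $0$ |
| anything else | $\emptyset$ | $0$ |

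Place $\tau(g_r)$ at $r$ for each $r\in Q$. Place the guesses of the inputs and the evaluation rules in $B$. By Lemma 2, the pattern of each extended answer set is the one that the circuit outputs.

Let $u$ lie in exactly $m$ of the sets $L_j$. We apply Lemma 3.

If $m=2k$, the targets have the patterns $Y_1,\dots,Y_k$. Each $Y_i$ is beaten by $X_i$, which also occurs. So no target is preferred.

If $m=2k-1$, some target has pattern $Y_k$. Every other pattern that occurs is $\emptyset$, or is $X_i$ or $Y_i$ with $i<k$. By (3), this target is preferred. ∎

*Proof of Theorem 1.* We can guess a target and check in coNP that it is preferred. Together with Theorem 3, this gives case 1. A hereditary class of unbounded height contains all chains, so case 2 follows from Theorem 5 and Lemma 4. Case 3 is Theorem 6. In case 4 we try the boundedly many possible reducts. None of the reductions uses a constraint or a body with more than two literals. ∎

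### 3.4 Proper Answer Sets

Corollary 2 of [VV] states $\Sigma_2^P$- and $\Pi_2^P$-completeness for *proper* preferred answer sets. This version also has a full classification. Let $W^\circ$ be $W$ without its minimal elements, and put $\mathcal K^\circ=\{W^\circ\mid W\in\mathcal K\}$.

**Theorem 7.** *If $\mathcal K$ is hereditary, then so is $\mathcal K^\circ$. Reasoning with proper preferred answer sets over $\mathcal K$ has the complexity that Theorem 1 assigns to $\mathcal K^\circ$.*

For instance, brave reasoning with proper preferred answer sets is NP-complete for orders of height at most two. It is $\Sigma_2^P$-complete for height at most three.

### 3.5 Adding Negation as Failure

The *extended ordered programs* of [VV, Section 3.3] allow $\mathit{not}\ l$ in heads and bodies. An interpretation $M$ is an extended answer set if it is an ordinary answer set of $R_M$ and every violated rule is defeated by an applied rule with a conflicting head. As before, $M\sqsubset M'$ means $R_M\sqsubset R_{M'}$.

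**Theorem 8.** *Let $\mathcal K$ be hereditary, and consider extended ordered programs over $\mathcal K$. If $\mathcal K$ contains all $A_n$, all $C_n+C_n$, or all $D_n$, then brave reasoning is $\Sigma_2^P$-complete and cautious reasoning is $\Pi_2^P$-complete. Otherwise both problems are $\Delta_2^P$-complete if $\mathcal K$ is infinite, and in $\mathrm P$ if $\mathcal K$ is finite.*

Thus negation as failure can raise the complexity once the order is restricted. The reason is that one reduct may now properly contain another.

Theorem 19 of [VV] asserts that under the empty order every extended answer set of an extended program is preferred. This conflicts with the definition given there: in their Example 13, the reduct of $\{b\}$ properly contains that of $\{a,\neg b\}$. We follow the definition.

## 4 Relationship to Other Approaches

### 4.1 Ordered Programs

The closest work is [VV]. Its hardness proof uses three ranked groups of rules together with unrelated facts. The second half of Theorem 3 rearranges that reduction. Van Nieuwenborgh, Heymans and Vermeir [VHV] reach higher levels of the polynomial hierarchy by applying several preference relations in succession. Brewka, Delgrande, Romero and Schaub [BDRS] study algorithms and complexity for a general framework of preferences on stable models.

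### 4.2 Prioritized Defaults and Belief Bases

The contrast between total and arbitrary priorities is well known. Rintanen [Ri] studies these two cases for three prioritized default logics, under various restrictions on the defaults. Linear priorities on belief bases give $\Delta_2^P$-complete inference [Ne], and Lemma 4 is the standard argument of this kind.

To our knowledge, the classification over all hereditary classes of orders is new, as are the hardness of a single preference and the exact levels of the Boolean hierarchy.

### 4.3 Preferred Repairs

The globally optimal database repairs of Staworko, Chomicki and Marcinkowski [SCM] compare sets by the same condition as $\sqsubseteq$, with priorities between conflicting facts. Query answering is again on the second level; see [BBJM] for a recent account. Fagin, Kimelfeld and Kolaitis [FKK] prove dichotomies for checking such repairs. They classify database schemas, whereas Theorem 1 classifies priority orders.

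## 5 Application: Simulating Disjunctive Programs

We allow disjunctive programs with classical negation and with negation as failure in heads and bodies. An answer set of $P$ is an interpretation $I$ that is minimal among the sets closed under the Gelfond–Lifschitz reduct $P^I$. Deciding whether one exists is $\Sigma_2^P$-hard [EG1].

Theorem 10 of [VV] simulates positive disjunctive programs. Their extension to negation as failure yields the minimal possible models, which need not be answer sets [VV, Example 10 and Theorem 12]. Theorem 2 gives a simulation without this restriction.

**Theorem 9.** *Every disjunctive program $P$ can be translated in polynomial time into an ordered program with $O(|P|)$ rules, no constraints, and one comparable pair of rules, such that the preferred answer sets containing a designated atom correspond bijectively to the answer sets of $P$. Here $|P|$ is the size of $P$.*

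*Proof.* Let $x$ and $y$ encode sets $I$ and $J$ of literals, with one bit per literal. A circuit $\Phi(x,y)$ of linear size can state that $I$ is consistent and closed under $P^I$, and that $J$ is not a proper subset of $I$ closed under $P^I$. Then $\forall y\,\Phi(x,y)$ holds iff $I$ is an answer set. Apply Theorem 2, with $f^1$ as the designated atom. ∎

This translation may have many preferred answer sets without the designated atom. The same is true of any other translation, unless the polynomial hierarchy collapses.

**Theorem 10.** *Suppose that a polynomial-time translation maps each disjunctive program $P$ to an ordered program and an atom $a$, such that $P$ has an answer set iff some preferred answer set contains $a$. If only polynomially many preferred answer sets omit $a$, then $\Sigma_2^P=\Delta_2^P$.*

*Proof.* Fix a linear extension of the rule order. Given preferred answer sets $M_1,\dots,M_k$, use an NP oracle to find the extended answer set $M$ with lexicographically best reduct subject to $M_i\not\sqsubseteq M$ for all $i$.

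If there is none, the list contains all preferred answer sets. Otherwise $M$ is new, and it is preferred. Indeed, any $M'\sqsubset M$ would be lexicographically better by (O2), so some $i$ would satisfy $M_i\sqsubseteq M'\sqsubseteq M$.

After polynomially many rounds we have either found a preferred answer set containing $a$ or listed them all. ∎

If we identify answer sets that agree on the output atoms, the expressive power can be described exactly.

**Definition 4.** A *search problem* $F$ assigns to each string $u$ a set $F(u)\subseteq\{0,1\}^{p(|u|)}$, where $p$ is a polynomial. It is *expressible* if from $u$ one can compute, in polynomial time, an ordered program and a list of $p(|u|)$ atoms such that $F(u)$ is the set of characteristic vectors of the preferred answer sets on this list.

**Theorem 11.** *A search problem $F$ is expressible iff*

1. *the relation $x\in F(u)$ is in $\Sigma_2^P$;*
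2. *the set $\{u\mid F(u)\neq\emptyset\}$ is in NP; and*
3. *some polynomial-time algorithm with an NP oracle finds a member of $F(u)$ whenever there is one.*

*Orders of width two suffice for every expressible problem.*

By condition 2, the answer sets of disjunctive programs are not expressible in this unmarked sense unless $\mathrm{NP}=\Sigma_2^P$. They become expressible when one fixed extra solution is added to every instance.

Finally, the definitions of [VV] allow countable programs, although their complexity results concern finite ones. Call a program *computable* if its set of rules and its order, if any, are decidable. Such a program is given by indices of the decision procedures. In this setting ordered programs are strictly harder than disjunctive ones.

**Theorem 12.** *Brave reasoning for computable ordered programs with one comparable pair of rules is $\Sigma^1_2$-complete. For computable disjunctive programs it is in $\Sigma^1_1$.*

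The bound for disjunctive programs goes back to Eiter and Gottlob [EG2], who treat programs with function symbols.

## 6 Conclusions and Directions for Further Research

For hereditary classes of orders, the complexity of reasoning with preferred answer sets is now determined. Four families of orders give the second level of the polynomial hierarchy. In their absence an order is close to a chain followed by an antichain, and reasoning lies in $\Delta_2^P$. If the height is also bounded, the number $s$ gives the exact level of the Boolean hierarchy.

Two questions remain open here. Our lower bounds use bodies with two literals, and we do not know the classification for constraint-free programs with at most one. It would also be useful to know the optimal dependence on $n$ in Theorem 5.

## Appendix: Proofs

### Proof of Theorem 7

Deleting non-minimal elements from a finite poset does not change its set of minimal elements. Hence $\mathcal K^\circ$ is hereditary.

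*Upper bounds.* A minimal rule cannot be countered, so a proper extended answer set can be beaten only by a proper one. Two proper sets agree on the minimal rules. They are therefore compared by the restrictions of their reducts to $W^\circ$, and by Lemma 1 these restrictions are pairwise incomparable under inclusion.

Lemma 3 and all upper-bound proofs now apply with $W^\circ$ in place of $W$ and with proper extended answer sets in place of extended answer sets. In particular, if $|W^\circ|$ is bounded, there are only boundedly many candidates for the reduct of a proper set.

*Lower bounds.* Each reduction in Theorem 1 for $\mathcal K^\circ$ uses a sequence of posets $W_m\in\mathcal K^\circ$. This is a critical family, the chains, or a fixed core with $|B|=m$. In each case $W_m$ consists of a fixed part and a sequence of $m$ blocks, all of size one or all of size two. The fixed part together with any $k$ of the blocks is a copy of $W_k$.

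We need posets $V_k\in\mathcal K$ with $V_k^\circ=W_k$ that can be constructed in time polynomial in $k$.

For each $m$, choose $V\in\mathcal K$ with $V^\circ=W_m$. For each $v\in W_m$, choose a minimal element $\mu(v)<v$ of $V$. Colour each pair $i<j$ of blocks by all equalities and order relations among the elements of the fixed part, those of the two blocks, and their images under $\mu$. The number of colours is bounded independently of $m$.

By Ramsey's theorem, there are arbitrarily large monochromatic sets of blocks as $m$ grows. One colour $c$ occurs for arbitrarily large sets, and hence for sets of every size $k\ge2$.

Keep only $k$ such blocks, the fixed part, and their images under $\mu$. The resulting poset $V_k$ lies in $\mathcal K$. Its minimal elements are exactly the images under $\mu$, so $V_k^\circ=W_k$. Every equality and order relation in it can be read from the fixed colour $c$, so it is constructible in polynomial time.

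Place the program of the reduction on $V_k^\circ$, and dummy rules on the minimal elements. All extended answer sets are then proper, and the preferred ones are unchanged. ∎

### Proof of Theorem 8

Extended answer sets can still be recognized in polynomial time, which gives the upper bounds $\Sigma_2^P$ and $\Pi_2^P$. Simple programs keep their semantics, so Theorem 3 and Lemma 4 still apply.

For antichains, take a circuit $\Phi(x,y)$. Guess $x$, and represent each $y_j$ by two fresh atoms with the rules
$$y_j^1\gets\mathit{not}\ y_j^0,\qquad y_j^0\gets\mathit{not}\ y_j^1.$$
Add the evaluation rules for $f=\Phi$ and $\neg\Phi$, and the test $\tau(\neg\Phi)$.

The displayed rules have no competitors, so every extended answer set satisfies them and contains exactly one of $y_j^0,y_j^1$. As in Lemma 2, the extended answer sets correspond to the pairs $(x,y)$. Such a set violates exactly the facts opposite to $x$ and, if $\Phi(x,y)=1$, the test.

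Under the empty order, $\sqsubseteq$ is reverse inclusion. So a target extending $x$ is preferred iff $\forall y\,\Phi(x,y)$. This proves hardness for antichains.

Now suppose that $\mathcal K$ omits $A_n$, $C_n+C_n$ and $D_n$ for some $n$. By Lemma 5, each member is a chain together with fewer than $2n^3$ other elements. Run the algorithm of Theorem 5 on the whole poset, with reducts in place of patterns and $\sqsubset$ in place of $\prec$. This version does not need Lemma 3, and it gives membership in $\Delta_2^P$.

If $\mathcal K$ is infinite, it has unbounded height because its width is bounded, so Lemma 4 gives hardness. If $\mathcal K$ is finite, we try all sets of rule heads. ∎

### Proof of Theorem 11

($\Rightarrow$) For condition 1, guess an extended answer set with the given output and check in coNP that it is preferred. For condition 2, a finite program has a preferred answer set iff it has an extended answer set. For condition 3, use the oracle to find an extended answer set whose reduct is lexicographically best along a linear extension. It is preferred by (O2).

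($\Leftarrow$) From $u$ compute a circuit $\Phi$ such that
$$x\in F(u)\quad\text{iff}\quad\exists x'\,\forall y\,\Phi(x,x',y).$$
Normalize the algorithm in condition 3 so that, whatever answers it receives, it runs in polynomial time, asks exactly $m=m(|u|)$ satisfiability queries, and outputs a string of length $p(|u|)$.

The program guesses $x,x',y$, a sequence $b\in\{0,1\}^m$ of oracle answers, and a string of certificates. A gate $\mathit{ok}$ checks that this string contains

- a certificate for $F(u)\ne\emptyset$, and
- for each $i$ with $b_i=1$, a satisfying assignment of the $i$th query in the run with answers $b$.

Add the constraint $\gets\mathit{ok}^0$. By Lemma 1, it removes exactly the extended answer sets with $\mathit{ok}=0$.

The output gates return $x$ if $\Phi(x,x',y)=1$, and otherwise return the output of the run with answers $b$. The output atoms are the atoms $g^1$ of these gates.

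Add $\tau(\neg\Phi)$, and order the program as the ordinal sum of the following parts, strongest first:

- the chain $(b_1\gets)<\dots<(b_m\gets)$;
- one antichain $\{z\gets,\ \neg z\gets\}$ for each variable $z$ of $(x,x')$;
- the test $\tau(\neg\Phi)$;
- a chain of all remaining rules.

This order has width at most two.

If $F(u)=\emptyset$, there is no extended answer set. Otherwise the correct answer sequence $b^*$ is the lexicographically greatest $b$ that occurs, by the argument of [Kr]. At the first deviation from $b^*$ the query is the same in both runs, and a wrong positive answer has no certificate. Hence every set with $b=b^*$ beats every set with $b\neq b^*$.

Among the sets with $b=b^*$, the proof of Theorem 3 applies. Every pair $(x,x')$ extends to a preferred answer set, and such a set has $\Phi=1$ iff $\forall y\,\Phi(x,x',y)$. The preferred sets with $\Phi=1$ thus output exactly the members of $F(u)$. The others output the result of the correct run, which is also in $F(u)$. ∎

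### Proof of Theorem 12

By the characterization in Lemma 1, being an extended answer set is an arithmetical property. So is the relation $\sqsubset$. Brave reasoning is therefore in $\Sigma^1_2$.

For hardness, take a sentence $\exists x\,\forall y\,\Phi(x,y)$, where $x,y$ range over $2^\omega$ and $\Phi$ is arithmetical. Expand the number quantifiers into countable conjunctions and disjunctions. This effectively gives a computable circuit of finite depth, made of NOR gates of countable fan-in. Call its inputs $x_i$ and $p_j$, with $p_j$ standing for $y_j$, and call its output gate $o$.

Add atoms $q_j$, and regard $p_j$ and $q_j$ also as NOR gates, each having the other as its only input.

The program guesses the $x_i$ and $\mathit{sat}$, and has the constraint $\gets o$. For each gate $g$ it has
$$g\gets,\qquad \neg g\gets\mathit{sat},\qquad \gets g,\mathit{sat}.$$
For each input $h$ of $g$ it has
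$$\neg g\gets h,\qquad\gets g,h.$$
The only preference is $(\neg\mathit{sat}\gets)<(\mathit{sat}\gets)$.

All extended answer sets are total. Those containing $\mathit{sat}$ are the sets $M_x$, one for each $x$, in which every gate is false.

In a set containing $\neg\mathit{sat}$, a gate with a true input is false by the constraints. A gate with no true input is true, because its negation cannot be derived. These sets are thus correct evaluations $T_{x,y}$ of the circuit, and $\gets o$ forces $\Phi(x,y)=0$. Conversely, each such evaluation satisfies conditions 1–3 of Lemma 1.

The only rule violated by $T_{x,y}$ and satisfied by $M_x$ is $\mathit{sat}\gets$. Hence $T_{x,y}\sqsubset M_x$. Any set that beats $M_x$ must extend the same $x$, and so is some $T_{x,y}$. Therefore $\mathit{sat}$ lies in a preferred answer set iff $\exists x\,\forall y\,\Phi(x,y)$.

For a computable disjunctive program $P$, consistency of $I$ and closure under $P^I$ are arithmetical. Treat literals as propositional atoms. Minimality says that each $l\in I$ follows from $P^I$ together with the falsity of all literals outside $I$. By compactness, this is arithmetical as well. Brave reasoning thus needs only one existential set quantifier. ∎
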